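\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{On the Semisimplicity of Hopf Algebras of Dimension $pq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Main theorem}

Complex Hopf algebras whose dimension is a product of two primes
$p<q$ are now known to be trivial: each is a group algebra or the
dual of one. For semisimple Hopf algebras this goes back to
\cite{eg1}, \cite{gw}, so the issue is to prove semisimplicity. After
some small dimensions had been treated in \cite{w}, \cite{an},
\cite{bd}, Etingof and Gelaki \cite{eg2} proved it for
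$2<p<q\le 2p+1$, using Ng's results on the order of the antipode
\cite{n1}. Ng then handled $p=2$ \cite{n2} and $q\le 4p+11$
\cite{n3}. Recently Zhen, Liu and Yu \cite{zly} removed the bound on
$q$ by computing modulo $q$ the trace of multiplication by a suitable
character. Theirs is the simplest earlier proof that we know, even
for $q\le 2p+1$.

The purpose of this note is to give a simpler proof of the following
theorem.

\begin{theorem}\label{main}
If $p<q$ are odd primes, then every complex Hopf algebra of dimension
$pq$ is semisimple, and therefore trivial by \cite{eg1}.
\end{theorem}

The case $q\le 2p+1$ is the main theorem of \cite{eg2}. We take the
idea of a trace congruence from \cite{zly}. The new point is to apply
it to the projective cover of the trivial module. The proof then
needs no distinction between stable and unstable simple modules, does
not distinguish $p$ from $q$, and quotes nothing from \cite{eg2},
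\cite{n1}, \cite{n3} or \cite{zly}. Remark \ref{compare} gives a
detailed comparison.

\section{Proof of the main theorem}

Let $H$ be any complex Hopf algebra of finite dimension $n$. All
modules are finite dimensional, and $\chi_V\in H^*$ is the character
of $V$. The irreducible characters are linearly independent, and
their $\ZZ$-span $K$ is a subring of $H^*$, since
$\chi_V\chi_W=\chi_{V\otimes W}$. The modules $V\otimes H$ and
$H\otimes V$ are free, so
\begin{equation}\label{reg}
\chi_V\chi_H=\chi_H\chi_V=\dim(V)\chi_H.
\end{equation}

Let $G\subset K$ be the group of grouplike elements of $H^*$, that
is, of $1$-dimensional $H$-modules. It acts on the simple modules by
$V\mapsto g\otimes V$. Let $N$ be the number of orbits. Let $P$ be
the projective cover of the trivial module $\CC$, and put
$d=\dim(P)$.

The first statement refines \cite[Proposition 2.1]{eg2}; in dimension
$pq$ it is contained in \cite[Corollary 3.3]{n3}.

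\begin{lemma}\label{count}
$Nd\le n/|G|$.
\end{lemma}

\begin{proof}
Write $\chi_H=\sum_V m_V\chi_V$, with $V$ running over the simple
modules. As $H$ is a Frobenius algebra \cite{ls},
$m_\CC=\dim\Hom_H(P,H)=d$. By \eqref{reg}, $m_g=d$ for all $g\in G$.
The coefficient of $\chi_V$ in $\chi_H\chi_V$ is therefore at least
$d|G_V|$, where $G_V$ is the stabilizer of $V$. By \eqref{reg} this
coefficient is $m_V\dim(V)$. Summing over $V$ gives
$n\ge d\sum_V|G_V|=dN|G|$.
\end{proof}

For $a\in H^*$, let $L_a$ be left multiplication by $a$ on $H^*$. The
next lemma and its proof are those of \cite[Lemma 2.1]{zly}; for the
idempotent in it see also \cite{lr}, \cite{kms}.

\begin{lemma}\label{trace}
$\Tr(L_a)\in n\ZZ$ for all $a\in K$.
\end{lemma}

\begin{proof}
We have $\Tr(L_a)=a(x)$, where $x\in H^{**}=H$ is the regular
character of $H^*$. By \eqref{reg} for $H^*$, the element $x/n$ is
idempotent. So $\chi_V(x)$ is $n$ times the rank of $x$ on $V$.
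\end{proof}

\begin{proposition}\label{key}
If $\ell=n/|G|$ is prime, then all composition factors of $P$ are
$1$-dimensional.
\end{proposition}

\begin{proof}
Put
$$
e=\frac{1}{|G|}\sum_{g\in G}g,\qquad a=d-\chi_P\in K.
$$
For $g\in G$, conjugation by $g$ is an autoequivalence of the
category of $H$-modules which fixes $\CC$, so
$g\otimes P\otimes g^{-1}\cong P$. Thus $a$ commutes with the
idempotent $e$, and $L_a$ restricts to an operator $T$ on $eH^*$.
This space has dimension $\ell$, because $H^*$ is free over $\CC[G]$
\cite{nz}. By Lemma \ref{trace},
\begin{equation}\label{powers}
\Tr(T^k)=\Tr(L_{a^ke})=\frac{1}{|G|}\sum_{g\in G}\Tr(L_{a^kg})
\in\ell\ZZ\qquad(k\ge1).
\end{equation}

The eigenvalues $\lambda_1,\dots,\lambda_\ell$ of $T$ are algebraic
integers, since $K$ is a finitely generated $\ZZ$-module. So there is
a homomorphism from $\ZZ[\lambda_1,\dots,\lambda_\ell]$ to a finite
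field $F$ of characteristic $\ell$. Taking $k=|F|-1$ in
\eqref{powers}, we see that the number of $i$ for which $\lambda_i$
is nonzero in $F$ is divisible by $\ell$. This number is less than
$\ell$, because $T$ kills $\chi_H=e\chi_H\ne0$ by \eqref{reg}. Hence
\emph{every eigenvalue of $T$ vanishes in $F$.}

Let $V_1=\CC,V_2,\dots,V_N$ represent the orbits of simple modules.
For simple $V$, the element $e\chi_V$ is the average of the
characters in the orbit of $V$. So the elements $u_i=e\chi_{V_i}$ are
a basis of a subspace $U\subset eH^*$, and
$$
Tu_i=du_i-e\chi_{P\otimes V_i}=du_i-\sum_j c_{ij}u_j,
$$
where $c_{ij}$ counts the composition factors of $P\otimes V_i$ lying
in the orbit of $V_j$. We have $c_{ii}\ge1$ since $P\otimes V_i$ maps
onto $V_i$, and $c_{ii}\le d$ by comparing dimensions. With Lemma
\ref{count} this gives
$$
0\le \Tr(T|_U)=\sum_{i=1}^N(d-c_{ii})<Nd\le\ell.
$$
The integer $\Tr(T|_U)$ is a sum of eigenvalues of $T$, so it
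vanishes in $F$, that is, it is divisible by $\ell$. Hence it is
zero, and so is each summand $d-c_{ii}$. In particular $c_{11}=d$,
which says that the $d$-dimensional module $P$ has $d$ composition
factors in $G$.
\end{proof}

Now let $n=pq$, with $p<q$ odd primes, and suppose that $H$ is
\textbf{not semisimple}. We need three classical facts, which are
also behind the proofs in \cite{eg2} and \cite{zly}.

\begin{theorem}\label{known}
Let $A$ be a finite dimensional complex Hopf algebra with antipode
$S$.

(i) \cite{r} If neither $A$ nor $A^*$ has a grouplike element other
than $1$, then $S^4={\rm id}$.

(ii) \cite{lr} $A$ is semisimple if and only if $A^*$ is semisimple,
if and only if $\Tr(S^2)\ne0$.

(iii) \cite[Proposition 1.8]{an} If $\dim(A)$ is square-free,
$g\in A$ is grouplike, and $f\in A$ satisfies
$\Delta(f)=f\otimes1+g\otimes f$, then $f$ is a scalar multiple of
$1-g$.
\end{theorem}

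The following consequence is well known.

\begin{lemma}\label{index}
After replacing $H$ by $H^*$ if necessary, $n/|G|$ is prime.
\end{lemma}

\begin{proof}
If $S^4={\rm id}$, then $\Tr(S^2)$ is a sum of an odd number of
signs, so it is nonzero, contrary to Theorem \ref{known}(ii). By
Theorem \ref{known}(i), $H$ or $H^*$ has a nontrivial grouplike
element. Neither is semisimple, so we may assume that $|G|>1$. Also
$|G|$ divides $pq$ \cite{nz}, and $|G|\ne pq$ since $H^*$ is not a
group algebra.
\end{proof}

We can now finish, with the argument of \cite[Lemmas 2.2, 2.3]{eg2}.
We have $P\ne\CC$, for otherwise every module $V=V\otimes P$ would be
a direct summand of the free module $V\otimes H$, and $H$ would be
semisimple. So $P$ has a quotient $M$ of length $2$, which is
indecomposable because $P$ has a unique maximal submodule. By Lemma
\ref{index} and Proposition \ref{key}, $H$ acts in a suitable basis
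of $M$ by
$$
h\mapsto\begin{pmatrix} g(h)&f(h)\\ 0&\varepsilon(h)\end{pmatrix},
\qquad g\in G,\ f\in H^*.
$$
Multiplying two such matrices shows that
$\Delta(f)=f\otimes1+g\otimes f$, where $1=\varepsilon$ is the unit
of $H^*$. By Theorem \ref{known}(iii), $f=c(1-g)$ for some $c\in\CC$.
But then each of the vectors $(1,0)^t$ and $(c,1)^t$ spans a
submodule, and $M$ is decomposable. This contradiction proves Theorem
\ref{main}. \qed

\begin{remark}\label{compare}
The space $eH^*$, the divisibility \eqref{powers}, and the comparison
of a congruence with a bound for the trace on a space of characters
all come from \cite[Section 3.2]{zly}. There the test module is built
by splitting the $G\times G$-orbits of simple modules into one-sided
orbits, forming sums of representatives, and choosing a nontrivial
sum of least dimension. Bounding that dimension requires separate
estimates for free and fixed orbits. The argument also quotes three
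results from \cite{n3}: that $|G|=p$, which rests on the analysis of
the antipode in \cite{n1}; that a $G$-stable simple module has
dimension divisible by $p$; and that some simple module of dimension
$>1$ has a projective cover at least twice as large.

Using $P$ removes the construction, the case distinction and these
three quotations, since $\chi_P$ commutes with $G$ automatically and
Lemma \ref{count} is exactly the bound required. In addition, the
single exponent $k=|F|-1$ replaces the use in \cite{zly} of Newton's
identities and of a factorization of characteristic polynomials over
$\ZZ_{(q)}$.
\end{remark}

\begin{remark}
Proposition \ref{key} puts no condition on $|G|$. It therefore shows
more generally that \emph{if $\dim(H)/|G|$ is prime, then $H$ is
semisimple or $H^*$ is pointed.} Indeed, if $H$ is not semisimple,
the module $M$ above yields a skew-primitive element $f$ which is not
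a multiple of $1-g$, and hence is not in $\CC[G]$. Then $G$ and $f$
generate a pointed Hopf subalgebra strictly containing $\CC[G]$, and
by \cite{nz} it is all of $H^*$.
\end{remark}

\section{Acknowledgments}

This note combines two earlier ideas. Measuring $H$ against the
projective cover of the trivial module is due to Etingof and Gelaki
\cite{eg2}, and was developed by Ng \cite{n3}. The trace congruence
is from the paper of Zhen, Liu and Yu \cite{zly}, who credit that
part of their argument to ChatGPT 6 Astra.

\end{document}
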